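\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A$^\dagger$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LW}{L_{\mathcal{W}}}
\newcommand{\PSh}{\mathcal{P}}
\newcommand{\NN}{\mathrm{N}_2}
\newcommand{\sw}{\swarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

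\title{Theorem A for marked 2-categories via right fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abell\'an Garc\'ia and Stern which extends Quillen's Theorem A to marked 2-categories. The proof uses no $(\infty,2)$-categorical machinery. We show that pulling back along a slice of the Duskin nerve turns right anodyne maps into weak homotopy equivalences. This computes left Kan extensions of presheaves of spaces, and the theorem then follows from the Yoneda lemma. The argument also applies to normal lax functors and to simplicial $(\infty,2)$-categories.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Towards a simpler proof of Theorem A$^\dagger$}
\addcontentsline{toc}{subsection}{Towards a simpler proof of Theorem A$^\dagger$}

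Quillen's Theorem A \cite{Quillen} says that a functor with contractible slices induces a homotopy equivalence of classifying spaces. Forming the classifying space inverts every morphism. If we invert only a chosen set of morphisms, we obtain an $\infty$-category instead, and we can ask for a criterion on slices which detects equivalences between such localizations. For a 2-category $\CC^\dagger$ with a set of marked 1-morphisms, write $\LW(\CC^\dagger)$ for the $\infty$-categorical localization of its Duskin nerve. Abell\'an Garc\'ia and Stern proved the following criterion, phrased in terms of the lax slices $\CC_{d\sw}$.

\begin{theoremA}[{\cite[\S4]{AS22}}]
Let $F\colon\CC^\dagger\to\DD^\dagger$ be a functor of marked 2-categories satisfying the following conditions.
\begin{enumerate}[(1)]
\item Each $d\in\DD$ admits a morphism $g_d\colon d\to F(c)$ which is initial in $\LW(\CC^\dagger_{d\sw})$ and in $\LW(\DD^\dagger_{d\sw})$.
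\item Each marked morphism $d\to F(c)$ is initial in $\LW(\CC^\dagger_{d\sw})$.
\item For each marked $f\colon b\to d$, the functor $f^*\colon\LW(\CC^\dagger_{d\sw})\to\LW(\CC^\dagger_{b\sw})$ preserves initial objects.
\end{enumerate}
Then $F_\W\colon\LW(\CC^\dagger)\to\LW(\DD^\dagger)$ is an equivalence of $\infty$-categories.
\end{theoremA}

The original proof assembles the objects $g_d$ into an inverse of $F_\W$. This requires the localized slices to be organized into a fibration over the nerve of $\DD$. To that end, \cite{AS22} uses the relative 2-nerve of \cite{ADS}, builds a second Quillen equivalence, and constructs a section together with a homotopy identifying it.

We avoid these steps by not constructing an inverse. Condition (1) quickly gives essential surjectivity. Full faithfulness can be tested on presheaves of \emph{spaces}. For a presheaf $P$ on $\LW(\CC^\dagger)$, we will see that its left Kan extension along the nerve of $F$ satisfies
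\[
(F_!P)(d)\simeq P(c)\qquad\text{whenever $d\to F(c)$ is initial in $\LW(\CC^\dagger_{d\sw})$.}
\]
Condition (2) then says that $F_!P$ restricts to $P$, and conditions (1) and (3) say that $F_!P$ inverts the marked morphisms. Thus left Kan extension along $F_\W$ is fully faithful, and hence so is $F_\W$. The presheaf $F_!P$ exists for formal reasons, so no coherence problem arises. The displayed formula rests on a single horn-filling argument, Lemma~\ref{lem:face}. Beyond that, we use only the standard theory of right fibrations and the Yoneda lemma.

\subsection*{Relation to earlier work}
\addcontentsline{toc}{subsection}{Relation to earlier work}

The later proofs of Theorem A$^\dagger$ known to us derive it from cofinality for partially lax colimits. This was done for marked $\infty$-categories in \cite{AG22}. For marked $\infty$-bicategories it was done in \cite{AS23}, using the $\infty$-bicategorical Grothendieck construction, free 2-Cartesian fibrations and results of \cite{GHL}. Abell\'an, Haugseng and Martini \cite[\S5.5]{AHM} give a model-independent treatment of cofinality, based on their theory of fibrations of $(\infty,2)$-categories. See \cite[\S3.4]{GH} for a version in higher dimensions. These cofinality theorems say more than Theorem A$^\dagger$, and we do not reprove them. Our point is that Theorem A$^\dagger$ needs neither them nor the theory beneath them.

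Our method adapts the approach of Joyal and Lurie to Theorem A for $\infty$-categories. When the base is an $\infty$-category, Proposition~\ref{prop:anodyne} below follows from the smoothness of left fibrations, a notion going back to Grothendieck; see \cite[\S4.1.2]{HTT} and \cite[\S4.4]{Cisinski}. Over the nerve of an ordinary category it is the dual of part of \cite[Proposition B]{HM}. The slice projection of a Duskin nerve need not even be an inner fibration, and what we add is the observation that the conclusion holds nevertheless. The prism decomposition, the cancellation argument for horns (cf.\ \cite{Cisinski,Stevenson}) and the contraction of a slice (cf.\ \cite[\S2]{HM}) used below are all standard devices.

\section{Preliminaries}

This section fixes conventions, which for 2-categories are those of \cite{AS22}, and states the results we quote. All 2-categories and simplicial sets are small. A \emph{weak equivalence} of simplicial sets means a weak homotopy equivalence.

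\subsection{The 2-nerve and thin triangles}

\begin{notation}
Our 2-categories and 2-functors are strict. Juxtaposition denotes composition of 1-morphisms and whiskering, and a dot denotes vertical composition. A \emph{marked 2-category} $\CC^\dagger$ is a 2-category with a set of 1-morphisms containing the identities. Functors of marked 2-categories preserve these sets.
\end{notation}

\begin{definition}
An $n$-simplex of the \emph{Duskin nerve} $\NN(\DD)$ consists of objects $d_0,\dots,d_n$, morphisms $u_{ij}\colon d_i\to d_j$ for $i<j$, and 2-morphisms $\gamma_{ijk}\colon u_{ik}\Rightarrow u_{jk}u_{ij}$ for $i<j<k$, such that
\begin{equation}\label{eq:cocycle}
(\gamma_{jkl}u_{ij})\cdot\gamma_{ijl}=(u_{kl}\gamma_{ijk})\cdot\gamma_{ikl}\qquad(i<j<k<l).
\end{equation}
Degeneracies insert identities. A marking on $\DD$ gives a marking on the edges of $\NN(\DD)$.
\end{definition}

\begin{definition}
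A triangle $t$ in a simplicial set $Y$ is \emph{thin} if every horn $\Lambda^m_i\to Y$ with $m\geq3$ and $0<i<m$ whose \emph{middle triangle} $\{i-1,i,i+1\}$ is $t$ extends to $\Delta^m$. We say that $Y$ \emph{has thin composites} if its degenerate triangles are thin and every map $\Lambda^2_1\to Y$ extends to a thin triangle.
\end{definition}

\begin{lemma}\label{lem:thin}
For every 2-category $\DD$, the nerve $\NN(\DD)$ has thin composites.
\end{lemma}

\begin{proof}
It suffices to know that a triangle whose 2-morphism is invertible is thin. This is \cite[Tag 00AF]{Kerodon}, applied to the 2-morphism dual of $\DD$. We recall the reason.

For $m=3$, we solve \eqref{eq:cocycle} for the missing 2-morphism. For $m\geq5$, the horn contains every tetrahedron of $\Delta^m$. For $m=4$, one instance of \eqref{eq:cocycle} is missing. The five triangulations of a pentagon give five 2-morphisms $u_{04}\Rightarrow u_{34}u_{23}u_{12}u_{01}$, and the four known instances show that they all agree. So the two sides of the missing instance agree after composition with a whiskering of $\gamma_{i-1,i,i+1}$, which we may cancel.
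\end{proof}

\subsection{Lax slices and simplicial slices}

\begin{definition}
Let $F\colon\CC^\dagger\to\DD^\dagger$ be a functor of marked 2-categories and let $d\in\DD$. The \emph{lax slice} $\CC^\dagger_{d\sw}$ is the following marked 2-category.
\begin{itemize}
\item Its objects are pairs $(c,g)$ with $c\in\CC$ and $g\colon d\to F(c)$.
\item A morphism $(c,g)\to(c',g')$ is a pair $(u,\beta)$ with $u\colon c\to c'$ and $\beta\colon g'\Rightarrow F(u)g$. Composition is given by $(v,\alpha)(u,\beta)=(vu,(F(v)\beta)\cdot\alpha)$. The morphism $(u,\beta)$ is marked if $u$ is marked and $\beta$ is invertible.
\item A 2-morphism $(u,\beta)\Rightarrow(u',\beta')$ is a 2-morphism $\nu\colon u\Rightarrow u'$ with $(F(\nu)g)\cdot\beta=\beta'$.
\end{itemize}
Taking $F=\id$ defines $\DD^\dagger_{d\sw}$. Precomposition with $f\colon b\to d$ defines a marked functor $f^*\colon\CC^\dagger_{d\sw}\to\CC^\dagger_{b\sw}$, which sends $(c,g)$ to $(c,gf)$.
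\end{definition}

\begin{definition}
Let $d$ be a vertex of a simplicial set $Y$. The $n$-simplices of $Y_{d/}$ are the maps $\Delta^0\star\Delta^n\to Y$ sending the cone point to $d$. Restriction to $\Delta^n$ gives a projection $Y_{d/}\to Y$. For any map $F\colon X\to Y$, we put
\[
X_{d/}=X\times_Y Y_{d/}.
\]
Its vertices are pairs $(c,g)$ with $g\colon d\to F(c)$ an edge of $Y$. If $X$ is marked, we call a marking on $X_{d/}$ \emph{admissible} when the projection to $X$ preserves marked edges.
\end{definition}

\begin{lemma}\label{lem:slice}
For $X=\NN(\CC)$ and $Y=\NN(\DD)$, there is an isomorphism $\NN(\CC_{d\sw})\cong X_{d/}$ over $X$. The marking coming from $\CC^\dagger_{d\sw}$ is admissible.
\end{lemma}

\begin{proof}
An $n$-simplex of $\NN(\CC_{d\sw})$ consists of an $n$-simplex $(c_i,u_{ij},\gamma_{ijk})$ of $X$, morphisms $g_i\colon d\to F(c_i)$, and 2-morphisms $\beta_{ij}\colon g_j\Rightarrow F(u_{ij})g_i$, subject to
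\[
(F(\gamma_{ijk})g_i)\cdot\beta_{ik}=(F(u_{jk})\beta_{ij})\cdot\beta_{jk}.
\]
These are the instances of \eqref{eq:cocycle} involving the cone point, for a simplex $\Delta^0\star\Delta^n\to Y$ whose edges and triangles at that point are the $g_i$ and the $\beta_{ij}$. This identification respects faces and degeneracies. Admissibility holds by definition.
\end{proof}

\subsection{Localizations and presheaves}

For a marked simplicial set $K$, the \emph{localization} $K\to\LW(K)$ is a map to an $\infty$-category with the following property. For each $\infty$-category $\mathcal{E}$, restriction identifies $\Fun(\LW(K),\mathcal{E})$ with the full subcategory of $\Fun(K,\mathcal{E})$ on the maps which invert the marked edges. We take it to be functorial in $K$ and bijective on vertices. A vertex of $K$ is \emph{$\W$-initial} if it is initial in $\LW(K)$. We abbreviate $\LW(\NN(\CC^\dagger))$ to $\LW(\CC^\dagger)$.

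Write $\PSh(K)=\Fun(K^\op,\mathcal{S})$ for the $\infty$-category of presheaves of spaces on a simplicial set $K$. We use three standard facts, some of which appear in dual form in the reference.

\begin{enumerate}[(P1)]
\item Presheaves on $K$ are modelled by right fibrations $P\to K$, and restriction is modelled by pullback \cite[2.2.1.2, 5.1.1.1]{HTT}. The value $P(k)$ is the fibre over $k$. For $A\subset B$, right fibrations have the lifting property against
\[
(\{1\}\times B)\cup(\Delta^1\times A)\subset\Delta^1\times B
\]
\cite[2.1.2.7]{HTT}. An edge $e\colon k\to k'$ acts by the map $e^*\colon P(k')\to P(k)$ at the start of a homotopy $\Delta^1\times P(k')\to P$ which lies over $e$ and ends at the inclusion.

\item For any $F\colon X\to Y$, restriction $F^*\colon\PSh(Y)\to\PSh(X)$ has a left adjoint $F_!$. Given a right fibration $P\to X$, factor $P\to Y$ as a right anodyne map $\eta\colon P\to Q$ followed by a right fibration $Q\to Y$. Then $Q$ models $F_!P$, and $\eta$ induces the unit \cite[2.1.4.9, 2.1.4.10]{HTT}. In particular, the colimit of a presheaf is the weak homotopy type of its total space \cite[3.3.4.6]{HTT}. Here the right anodyne maps are the weakly saturated class generated by the horns $\Lambda^n_k\subset\Delta^n$ with $0<k\leq n$.

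\item The Yoneda embedding $y$ of an $\infty$-category is fully faithful, and $\phi_!\,y\simeq y\,\phi$ for every functor $\phi$ of small $\infty$-categories \cite[5.1.3.1, 5.2.6.3]{HTT}. So if $\phi_!$ is fully faithful, then so is $\phi$.
\end{enumerate}

A presheaf on a marked simplicial set $K$ is \emph{local} if $e^*$ is an equivalence for every marked edge $e$. By the universal property, $\PSh(\LW(K))$ is the full subcategory of $\PSh(K)$ on the local presheaves.

\begin{lemma}\label{lem:initial}
A vertex $k$ of a marked simplicial set $K$ is $\W$-initial if and only if the inclusion $P(k)\to P$ is a weak equivalence for every local right fibration $P\to K$.
\end{lemma}

\begin{proof}
The full subcategory $\PSh(\LW(K))\subset\PSh(K)$ contains the constant presheaves. Hence a local presheaf has the same colimit over $K^\op$ as over $\LW(K)^\op$. By (P2), the inclusion in question is therefore the canonical map
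\[
P(k)\longrightarrow\colim_{\LW(K)^\op}P.
\]
This is an equivalence when $k$ is initial in $\LW(K)$. For the converse, take $P=\Map_{\LW(K)}(-,x)$. Its colimit is contractible, so $\Map_{\LW(K)}(k,x)$ is contractible for every $x$.
\end{proof}

\begin{lemma}\label{lem:identity}
Let $d$ be a vertex of any simplicial set $Y$. For every right fibration $p\colon P\to Y_{d/}$, the inclusion $P(\id_d)\to P$ is a weak equivalence. In particular, $\id_d$ is $\W$-initial for every marking on $Y_{d/}$.
\end{lemma}

\begin{proof}
Given $\alpha\colon[n]\to[1]$, let $\theta_\alpha$ be the endomorphism of $\Delta^0\star\Delta^n$ which sends the vertices in $\alpha^{-1}(0)$ to the cone point and fixes the others. The formula $h(\alpha,\xi)=\xi\theta_\alpha$ defines a homotopy $h\colon\Delta^1\times Y_{d/}\to Y_{d/}$. It runs from the constant map at $\id_d$ to the identity, and is constant on $\id_d$.

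By (P1), we can lift $h\circ(\id\times p)$ to a homotopy $\Delta^1\times P\to P$ which ends at the identity and is constant on $P(\id_d)$. This is a deformation retraction onto $P(\id_d)$. The last claim follows from Lemma~\ref{lem:initial}.
\end{proof}

\section{Slices and left Kan extensions}

Throughout this section, $Y$ is a simplicial set with thin composites and $d$ is a vertex of $Y$. Our aim is the formula announced in the introduction.

\begin{theorem}\label{thm:kan}
Let $X$ be a marked simplicial set, let $F\colon X\to Y$ be a map, and give $X_{d/}$ an admissible marking. Let $P$ be a local presheaf on $X$, and put $Q=F_!P$, with unit $\eta$. If $(c,g)$ is $\W$-initial in $X_{d/}$, then the composite
\[
P(c)\xrightarrow{\ \eta_c\ }Q(F(c))\xrightarrow{\ g^*\ }Q(d)
\]
is an equivalence.
\end{theorem}

We first study the slice of a single simplex. In the case of a Duskin nerve, the retraction below can be chosen to replace a morphism $d\to d_0$ by its composite with $u_{01}\colon d_0\to d_1$.

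\begin{lemma}\label{lem:face}
Let $\sigma\colon\Delta^n\to Y$ be a simplex with $n\geq1$. Then $E'=(\Delta^{\{1,\dots,n\}})_{d/}$ is a deformation retract of $E=(\Delta^n)_{d/}$.
\end{lemma}

\begin{proof}
Let $p\colon E\to\Delta^n$ be the projection, and define $\mu\colon\Delta^1\times\Delta^n\to\Delta^n$ by $\mu(\varepsilon,i)=\max(\varepsilon,i)$. We will lift $\mu\circ(\id\times p)$ to a homotopy $h\colon\Delta^1\times E\to E$ which agrees with the projection on $(\{0\}\times E)\cup(\Delta^1\times E')$. Since $\mu(1,i)\geq1$, such a homotopy is a deformation retraction onto $E'$.

Giving $h$ amounts to lifting $\sigma\mu\circ(\id\times p)$ along $Y_{d/}\to Y$. We do so by induction on the dimension of the nondegenerate simplices of $E$ outside $E'$.

A vertex outside $E'$ is an edge $d\to\sigma(0)$. We extend the horn $d\to\sigma(0)\to\sigma(1)$ to a thin triangle, and use this as the required edge of $Y_{d/}$. For a vertex of $E'$, the prescribed triangle is degenerate. Thus:
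\begin{equation}\label{eq:thin}
\text{for every vertex $e$ of $E$, the edge $h(\Delta^1\times\{e\})$ is given by a thin triangle of $Y$.}
\end{equation}

For a simplex of dimension $k\geq1$, we must extend the lift from $(\{0\}\times\Delta^k)\cup(\Delta^1\times\partial\Delta^k)$ to $\Delta^1\times\Delta^k$. The prism is obtained from this subcomplex by attaching the simplices
\[
\tau_a=\bigl((0,0),\dots,(0,a),(1,a),\dots,(1,k)\bigr),\qquad a=k,k-1,\dots,0,
\]
in this order. Each $\tau_a$ is attached along the horn $\Lambda^{k+1}_a$ which omits the face opposite $(0,a)$. After we adjoin the cone point, the lifting problem for $\tau_a$ becomes the problem of filling an inner horn
\[
(\Delta^0\star\Lambda^{k+1}_a)\cup\Delta^{k+1}=\Lambda^{k+2}_{a+1}\longrightarrow Y.
\]
It remains to check that its middle triangle is thin.
\begin{itemize}
\item If $a=0$, this triangle is spanned by the cone point, $(0,0)$ and $(1,0)$. It is thin by \eqref{eq:thin}.
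\item If $a>0$, it is spanned by $(0,a-1)$, $(0,a)$ and $(1,a)$. It is therefore the image under $\sigma$ of a triangle $(i,j,\max(1,j))$ of $\Delta^n$ with $i\leq j$. Either $j\geq1$ or $i=j=0$. In both cases the triangle is degenerate, hence thin.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:anodyne}
If $A\to B$ is a right anodyne map of simplicial sets over $Y$, then $A_{d/}\to B_{d/}$ is a weak equivalence.
\end{proposition}

\begin{proof}
Call a monomorphism over $Y$ \emph{good} if $(-)_{d/}$ takes it to a weak equivalence. The functor $(-)_{d/}$ is a pullback, so it preserves colimits and monomorphisms. Hence the good maps form a weakly saturated class, and they satisfy 2-out-of-3 among monomorphisms.

For a simplex $\Delta^n\to Y$ and a subset $J\subset[n]$, let $\Lambda_J$ be the union of the faces $\partial_j\Delta^n$ with $j\in J$. We claim that $\Lambda_J\subset\Delta^n$ is good whenever $0\in J\neq[n]$. This includes the horns $\Lambda^n_k$ with $k>0$, so it will prove the proposition.

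We induct on $|J|$, for all simplices of $Y$ at once. The case $J=\{0\}$ is Lemma~\ref{lem:face}. Otherwise, choose $j\in J$ with $j>0$, and put $I=J\setminus\{j\}$. By induction, both
\[
\Lambda_I\subset\Delta^n\qquad\text{and}\qquad\Lambda_I\cap\partial_j\Delta^n\subset\partial_j\Delta^n
\]
are good; the second is the inclusion associated with the proper subset $I$ of $[n]\setminus\{j\}$. Now $\Lambda_I\subset\Lambda_J$ is a pushout of the second map, so it is good. The claim follows by 2-out-of-3.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:kan})]
Model $P$ by a right fibration, and $\eta\colon P\to Q$ by a right anodyne map over $Y$, as in (P2). Pulling back gives right fibrations $P_{d/}\to X_{d/}$ and $Q_{d/}\to Y_{d/}$. Consider the diagram
\[
\begin{tikzcd}
P(c)\arrow[r,"\eta_c"]\arrow[d,"\simeq"'] & Q(F(c))\arrow[r,"g^*"]\arrow[d] & Q(d)\arrow[dl,"\simeq"]\\
P_{d/}\arrow[r,"\simeq"'] & Q_{d/} &
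\end{tikzcd}
\]
in which the three downward maps are the inclusions of the fibres over $(c,g)$, $g$ and $\id_d$. The square commutes. The triangle commutes up to homotopy by (P1), because the degenerate triangle $s_0g$ is an edge $\id_d\to g$ of $Y_{d/}$ lying over $g$.

Since the marking is admissible, $P_{d/}\to X_{d/}$ is local, so the left map is a weak equivalence by Lemma~\ref{lem:initial}. The bottom map is one by Proposition~\ref{prop:anodyne}, and the diagonal map is one by Lemma~\ref{lem:identity}. Hence so is $g^*\eta_c$.
\end{proof}

\section{The main theorem}

We now prove Theorem A$^\dagger$. Its main part is the following criterion for full faithfulness, which is stated for simplicial sets.

\begin{theorem}\label{thm:ff}
Let $F\colon X\to Y$ be a map of marked simplicial sets, where $Y$ has thin composites. Give each $X_{d/}$ an admissible marking, and assume the following.
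\begin{enumerate}[(a)]
\item For each vertex $c$ of $X$, the vertex $(c,\id_{F(c)})$ is $\W$-initial in $X_{F(c)/}$.
\item For each marked edge $f\colon b\to d$ of $Y$, there are a vertex $c$ of $X$ and a triangle
\[
\begin{tikzcd}[row sep=small]
& d\arrow[dr,"g"] & \\
b\arrow[ur,"f"]\arrow[rr,"g'"'] & & F(c)
\end{tikzcd}
\]
in $Y$ such that $(c,g)$ is $\W$-initial in $X_{d/}$ and $(c,g')$ is $\W$-initial in $X_{b/}$.
\end{enumerate}
Then $F_\W\colon\LW(X)\to\LW(Y)$ is fully faithful.
\end{theorem}

\begin{proof}
Let $P$ be a local presheaf on $X$ and put $Q=F_!P$. By (a) and Theorem~\ref{thm:kan}, each $\eta_c$ is an equivalence. So the unit $P\to F^*F_!P$ is an equivalence.

Let $f$ be a marked edge of $Y$, and choose a triangle as in (b). It gives a homotopy
\[
f^*\circ(g^*\eta_c)\simeq(g')^*\eta_c.
\]
Both $g^*\eta_c$ and $(g')^*\eta_c$ are equivalences by Theorem~\ref{thm:kan}, so $f^*$ is an equivalence. Thus $Q$ is local.

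Since $F^*$ also preserves local presheaves, the adjunction $F_!\dashv F^*$ restricts to the full subcategories $\PSh(\LW(X))$ and $\PSh(\LW(Y))$. There the right adjoint is $(F_\W)^*$, so the left adjoint is $(F_\W)_!$. We have seen that the unit is an equivalence. Hence $(F_\W)_!$ is fully faithful, and so is $F_\W$ by (P3).
\end{proof}

\begin{proof}[Proof (of Theorem A$^\dagger$)]
Put $X=\NN(\CC^\dagger)$ and $Y=\NN(\DD^\dagger)$. By Lemma~\ref{lem:thin}, $Y$ has thin composites. By Lemma~\ref{lem:slice}, the nerves of the marked lax slices are the simplicial sets $X_{d/}$ and $Y_{d/}$ with admissible markings.

Identities are marked, so (2) implies (a). For a marked morphism $f\colon b\to d$, take $g=g_d$ and $g'=g_df$, and fill the triangle with the identity 2-morphism. Then $g$ is $\W$-initial by (1), and $g'=f^*(g)$ is $\W$-initial by (3). This gives (b), so $F_\W$ is fully faithful by Theorem~\ref{thm:ff}.

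Finally, let $d\in\DD$. The object $g_d\colon d\to F(c)$ is initial in $\LW(Y_{d/})$ by (1), and $\id_d$ is initial there by Lemma~\ref{lem:identity}. The two are therefore equivalent. Applying the projection $\LW(Y_{d/})\to\LW(Y)$ gives $F(c)\simeq d$. Thus $F_\W$ is also essentially surjective.
\end{proof}

\begin{remark}\label{rem:general}
Apart from Lemma~\ref{lem:slice}, the only property of 2-categories that we used is that $Y$ has thin composites. The two conditions in this notion are among the axioms for a simplicial set to be an $(\infty,2)$-category in the sense of \cite[Tag 01W6]{Kerodon}. So Theorem~\ref{thm:ff} applies to all such targets. It also applies to normal lax functors of 2-categories, since these induce maps of Duskin nerves. In both cases the slices are to be read as the simplicial sets $X_{d/}$, and the last paragraph of the preceding proof is unchanged.
\end{remark}

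\section{Corollaries and applications}

We finish by recovering three other forms of Theorem A. The first is the version stated in the introduction of \cite{AS22}.

\begin{corollary}
Let $F\colon\CC^\dagger\to\DD^\dagger$ be a functor of marked 2-categories, where the marking on $\DD$ is closed under composition. Assume that each $d\in\DD$ admits a marked morphism $d\to F(c)$, and that all such morphisms are initial in $\LW(\CC^\dagger_{d\sw})$. Then $F_\W$ is an equivalence.
\end{corollary}

\begin{proof}
Condition (a) of Theorem~\ref{thm:ff} holds because identities are marked. For (b), choose $g$ marked and put $g'=gf$. Essential surjectivity holds because marked morphisms become equivalences.
\end{proof}

The second is the analogue, for strict 2-categories and the present slices, of the formulation in \cite{AG22,AS23}.

\begin{corollary}
Let $F\colon\CC^\dagger\to\DD^\dagger$ be a functor of marked 2-categories such that $\LW(\CC^\dagger_{d\sw})\to\LW(\DD^\dagger_{d\sw})$ is an equivalence for every $d$. Then $F_\W$ is an equivalence.
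\end{corollary}

\begin{proof}
By Lemma~\ref{lem:identity}, $\id_d$ is initial in $\LW(\DD^\dagger_{d\sw})$. So is every marked morphism $g$ out of $d$, since $(g,\id_g)\colon\id_d\to g$ is marked. For marked $f\colon b\to d$, the functor $f^*\colon\LW(\DD^\dagger_{d\sw})\to\LW(\DD^\dagger_{b\sw})$ sends $\id_d$ to $f$, and hence preserves initial objects. The given equivalences commute with $f^*$, and they preserve and reflect initial objects. Conditions (1)--(3) of Theorem A$^\dagger$ follow.
\end{proof}

The last uses our freedom to choose the markings on the slices. For Duskin nerves it gives the theorem of Bullejos and Cegarra \cite{BC} and its known extension to normal lax functors (see \cite{Chiche}). For nerves of categories it is Quillen's theorem.

\begin{corollary}
Let $F\colon X\to Y$ be a map of simplicial sets, where $Y$ has thin composites. If every $X_{d/}$ is weakly contractible, then $F$ is a weak equivalence.
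\end{corollary}

\begin{proof}
Mark all edges of $X$, of $Y$ and of each $X_{d/}$, so that the localizations are Kan replacements. Each $X_{d/}$ is then nonempty, and all of its vertices are $\W$-initial. This gives (a), and (b) follows by choosing any $g\colon d\to F(c)$ and filling the horn formed by $f$ and $g$. So $F_\W$ is fully faithful. The edges $d\to F(c)$ show that it is essentially surjective.
\end{proof}

\end{document}
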